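\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathcal{R}}

\title{The adiabatic theorem for quantum spin systems\\ by restarting the drive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachmann, De Roeck and Fraas showed that a slowly driven, gapped spin system
follows its ground state locally, with errors that are uniform in the volume.
Their proof and its successors build a dressing transformation order by order
out of quasi-local operators. In this letter we prove the same theorem with no
recursion, no quasi-adiabatic generator and no calculus of quasi-local
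interactions. The dressed state is obtained by starting from the instantaneous
ground state and switching the drive on over a short time. Both bounds of the
theorem then follow from one lemma, which rests on the finite-range
Lieb--Robinson bound and integration by parts. We also recover Kubo's formula
and the error bound for the original dressed states.
\end{abstract}

\subsection*{Introduction}

A gap should protect a slowly driven ground state however large the system is.
The classical adiabatic theorems \cite{BF,Kato,Nenciu} do not say this, because
their errors grow with the volume. Bachmann, De Roeck and Fraas \cite{BDF,BDF2}
found the statement that survives the thermodynamic limit. Local observables
follow the ground state to first order in the driving rate $\eps$, and they
follow a dressed ground state to any order. In this letter we give an
elementary proof of their theorem.

In \cite{BDF,BDF2} the dressing has the form $\exp(-i\sum_j\eps^jA_j)$. Each
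$A_j$ is found from the preceding ones by inverting $[H,\cdot\,]$ with the
quasi-adiabatic technique of \cite{HW,BMNS}. The $A_j$ have infinite range even
when $H$ has finite range. One must therefore set up a class of quasi-local
interactions, show that it is stable under the inversion, under commutators and
under time derivatives, and estimate the remainder within that class. The same
scheme underlies the extensions to fermions, to perturbations that close the
gap and to infinite systems \cite{MT,Teufel,HT}, including the streamlined proof
of Becker, Teufel and Wesle \cite{BTW}. It is also the zero-temperature input of
\cite{HLW}. A different method, based on a Wick rotation, treats weak drives
under assumptions on Euclidean correlations \cite{GLMP}.

We let the dynamics itself produce the dressing. Every evolution in our proof
is generated by a finite-range Hamiltonian, and the only cited input is the
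Lieb--Robinson bound. Locating a slow manifold by a smooth ramp is an idea known
in fluid dynamics as optimal balance \cite{VD,GMO}. The use of Duhamel's formula
inside a light cone of volume $\eps^{-d}$ comes from \cite{BDF}, and writing a
resolvent as a time average is in the spirit of \cite{HW}. What we add is the
choice of a ramp so short that the drive is small \emph{in norm} within the
ramp's own light cone, together with the differentiation in its starting time
and in its duration.

\subsection*{Many-body adiabatic theorem}

The setting is that of \cite{BDF}. Finite-dimensional spins sit on the torus
$\mathbb Z^d/(L\mathbb Z)^d$. A \emph{local sum} is an operator $B=\sum_xb_x$,
where $b_x$ is self-adjoint and supported within a fixed distance $r$ of the
site $x$. We put $\|B\|_\loc=\max_x\|b_x\|$ and take derivatives and linear
combinations term by term. A Hamiltonian $\sum_XH_X$ of finite range, meaning
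that $H_X=0$ if $\operatorname{diam}X>r$, becomes a local sum when each $X$ is
assigned to one of its sites. Let $H_s$, $0\le s\le1$, be local sums such that,
uniformly in $s$ and $L$,
\begin{enumerate}
\item[(i)] the lowest eigenvalue $E_s$ is simple, with normalized eigenvector
$\Omega_s$, and lies at least $g>0$ below the rest of the spectrum;
\item[(ii)] $\|\partial_s^kH_s\|_\loc\le C_k$ for all $k\ge0$, and
$\partial_s^kH_s=0$ at $s=0$ for all $k\ge1$.
\end{enumerate}
For $0<\eps\le1$ let $\psi(s)$ solve
\begin{equation}\label{eq:S}
i\eps\,\partial_s\psi(s)=H_s\psi(s),\qquad \psi(0)=\Omega_0 .
\end{equation}

\begin{theorem}\label{thm}
Assume (i) and (ii), let $n\ge1$, and let $\phi_{n,s}$ be the dressed ground
state of order $n$ defined in \eqref{eq:phi}. For every observable $O$ supported
in a set $S$,
\begin{align}
|\langle\psi(s)|O\psi(s)\rangle-\langle\phi_{n,s}|O\phi_{n,s}\rangle|
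&\le C|S|\,\|O\|\,\eps^{n-d-1},\label{eq:A}\\
|\langle\psi(s)|O\psi(s)\rangle-\langle\Omega_s|O\Omega_s\rangle|
&\le C|S|\,\|O\|\,\eps,\label{eq:B}
\end{align}
where $C$ does not depend on $s$, $L$, $\eps$ or $O$.
\end{theorem}

Our $\phi_{n,s}$ is constructed differently from the vector in \cite{BDF}, but
it has the same main features. It arises from $\Omega_s$ by a locally generated
unitary. It depends only on $H_s$ and its first $n$ derivatives at the instant
$s$, and it equals $\Omega_s$ when these derivatives vanish. It is locally
$\eps$-close to $\Omega_s$, see \eqref{eq:close}. After the proof we show that
the order $\eps^{n-d-1}$ in \eqref{eq:A} holds for the vector of \cite{BDF} as
well.

The plan is as follows. Suppose that shortly before time $s$ the system is reset
to $\Omega_s$ and brought smoothly up to speed, and that it is driven as in
\eqref{eq:S} from then on. A restart at $s=0$ changes nothing, while a restart
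just before the measurement produces the dressed state. So we must show that the
time of the restart hardly matters. Moving it perturbs the Hamiltonian slowly,
and only while the system is still a weakly perturbed ground state. The gap
suppresses the response to such a perturbation.

We use the Lieb--Robinson bound \cite{LR} in the following form
\cite[Theorem~3.1]{NSY}. Let $U(t,u)$ be the propagator of a continuous family
of local sums with $\|G(t)\|_\loc\le J$. There are $C$ and $v$, depending only
on $d,r,J$, such that for operators $a,b$ supported in $Z,Z'$,
\begin{equation}\label{eq:LR}
\|[U(t,u)^*a\,U(t,u),b]\|\le C\min(|Z|,|Z'|)\,\|a\|\,\|b\|\,
\e^{v|t-u|-\dist(Z,Z')} .
\end{equation}
Throughout, $O=O^*$ and $\|O\|\le1$. Constants never depend on $s$, $L$, $\eps$
or on the time scales $T,\ell,\theta$ introduced below.

\subsubsection*{The dressed ground state}

Fix a smooth function $\chi$ with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=1$ for
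$t\ge-1/2$, and write $\chi_T(t)=\chi(t/T)$. The duration $T>0$ of the ramp will
always satisfy
\begin{equation}\label{eq:T}
\eps T^{d+2}\le1 .
\end{equation}
For $t\le0$ we switch on the Taylor polynomial of $H_{s+\eps t}-H_s$:
\[
G(t)=H_s+V(t),\qquad V(t)=\chi_T(t)\,p(t),\qquad
p(t)=\sum_{j=1}^n\frac{(\eps t)^j}{j!}\,\partial_s^jH_s .
\]
Since $\eps T\le1$,
\begin{equation}\label{eq:V}
\|\partial_t^kV(t)\|_\loc\le C_k\,\eps T^{1-k}\qquad(k\ge0).
\end{equation}
Let $U(t)$ solve $i\partial_tU=G(t)U$, with $U(t)=\e^{-itH_s}$ for $t\le-T$. We
define
\begin{equation}\label{eq:phi}
\phi_s^T=U(0)\Omega_s,\qquad
\phi_{n,s}=\phi_s^T\ \text{ with }\ T=\eps^{-1/(n+d+2)} .
\end{equation}

Now fix a measurement time $s_1\ge s$ and put $\theta=(s_1-s)/\eps\le1/\eps$.
For $0\le t\le\theta$ we continue $U(t)$ with the true Hamiltonian
$G(t)=H_{s+\eps t}$. We drop the index $s$ where possible and write
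$\dot H=\partial_sH$, $\omega=\langle\Omega|\cdot\,\Omega\rangle$ and
$Q=1-|\Omega\rangle\langle\Omega|$. The outcome of the measurement is
\[
F(s,T)=\omega(\hat O),\qquad \hat O=U(\theta)^*O\,U(\theta).
\]
Because $p=0$ at $s=0$,
\begin{equation}\label{eq:ends}
F(0,T)=\langle\psi(s_1)|O\psi(s_1)\rangle,\qquad
F(s_1,T)=\langle\phi^T_{s_1}|O\phi^T_{s_1}\rangle .
\end{equation}

\subsubsection*{The response to a slow source}

Let $B(t)=\sum_xb_x(t)$, $t\le0$, be a continuous family of local sums that
vanishes in the distant past. By Duhamel's formula, the derivative of $F$ when
$G$ is perturbed in the direction $B$ is
\[
\R(B)=\int_{-\infty}^0\omega\big(i[U(t)^*B(t)U(t),\hat O]\big)\,\d t
=\sum_x\omega\big(i[Y_x,\hat O]\big),\qquad
Y_x=\int_{-\infty}^0U(t)^*b_x(t)U(t)\,\d t .
\]
For self-adjoint $Y$ the number $\omega(\hat O)\omega(Y)$ is real, so that
\begin{equation}\label{eq:Im}
\omega\big(i[Y,\hat O]\big)=2\operatorname{Im}\langle\hat O\Omega|QY\Omega\rangle .
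\end{equation}

\begin{lemma}\label{lem}
Let $\ell\ge1$, and let $B(t)=0$ for $t\le-2\ell$.
\begin{enumerate}
\item[(a)] If $\|B(t)\|_\loc\le\beta$, then
$|\R(B)|\le C|S|\,\beta\,\ell\,(\ell+\theta)^d$.
\item[(b)] Suppose that $\ell\ge T\ge1$, that $B$ is smooth and vanishes for
$t\ge-\ell/2$, and that $\|\partial_t^kB(t)\|_\loc\le C_k\beta\ell^{-k}$ for all
$k\ge0$. Then $|\R(B)|\le C_m|S|\,\beta\,\ell^{-m}(\ell+\theta)^d$ for every $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\beta=1$ and put $\rho=(2v+1)(\ell+\theta)$. By \eqref{eq:LR},
$\|[Y_x,\hat O]\|\le C\ell\,\e^{-\ell}\e^{\rho-\dist(x,S)}$. The sites with
$\dist(x,S)>\rho$ thus contribute at most $C|S|\rho^d\ell\e^{-\ell}$ to $\R(B)$.
There are at most $C|S|\rho^d$ other sites, and by \eqref{eq:Im} each
contributes at most $2\|QY_x\Omega\|\le C\ell$. This proves (a), and it reduces
(b) to the bound
\begin{equation}\label{eq:goal}
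\|QY_x\Omega\|\le C_m\ell^{-m}.
\end{equation}

We claim that on the support of $b=b_x$,
\begin{equation}\label{eq:claim}
U(t)^*b(t)U(t)=\e^{itH}M(t)^*b(t)M(t)\e^{-itH}+\mathcal O(\ell^{-m-1}),
\qquad\|\partial_t^kM(t)\|\le C_k\ell^{-k},
\end{equation}
for some smooth $M$. This suffices. Indeed, the vector $\xi=M^*bM\Omega$ is
supported in $[-2\ell,-\ell/2]$ and obeys $\|\partial_t^k\xi\|\le C_k\ell^{-k}$.
Since $H-E\ge g$ on the range of $Q$, integrating by parts $m+1$ times gives
\[
\Big\|Q\int\e^{it(H-E)}\xi(t)\,\d t\Big\|
\le g^{-m-1}\int\|\partial_t^{m+1}\xi(t)\|\,\d t\le C_m\ell^{-m},
\]
and \eqref{eq:goal} follows.

If $\ell\ge2T$, then $U(t)=\e^{-itH}$ on the support of $b$, and
\eqref{eq:claim} holds with $M=1$. So let $T\le\ell<2T$. Let $\tilde V$ consist
of the terms of $V$ at sites within distance $(v+1)T$ of $x$, and define
$\tilde U$ like $U$, with $\tilde V$ in place of $V$. The two agree for
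$t\le-T$. For $-T\le t\le0$, Duhamel's formula and \eqref{eq:LR} give
\begin{equation}\label{eq:cut}
\|U^*bU-\tilde U^*b\tilde U\|
\le\int_{-T}^t\big\|[V(u)-\tilde V(u),\tilde U(t,u)^*b\,\tilde U(t,u)]\big\|\,\d u
\le CT^{d+1}\e^{-T},
\end{equation}
which is $\mathcal O(\ell^{-m-1})$. As $\tilde V$ has at most $CT^d$ terms,
\eqref{eq:T} and \eqref{eq:V} yield a bound in \emph{operator norm},
\begin{equation}\label{eq:small}
\|\partial_t^k\tilde V(t)\|\le C_kT^{-1-k}.
\end{equation}
Put $M(t)=\tilde U(t)\e^{itH}$. For fixed $t\le0$, the operator
$\e^{iuH}\tilde U(t+u)\e^{itH}$ equals $1$ at $u=-T$ and $M(t)$ at $u=0$.
Differentiating it in $u$ shows that $M(t)$ is the time-ordered exponential
\begin{equation}\label{eq:M}
M(t)=\mathcal T\exp\Big(-i\int_{-T}^0\e^{iuH}\,\tilde V(t+u)\,\e^{-iuH}\,\d u\Big).
\end{equation}
Here $t$ enters only through $\tilde V$. The $j$th term of the Dyson series is
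an integral over a simplex of volume $T^j/j!$. Taking $k$ derivatives in $t$
turns its integrand into $j^k$ products, each of norm at most $(C_k/T)^jT^{-k}$
by \eqref{eq:small}. Hence
$\|\partial_t^kM\|\le T^{-k}\sum_jj^kC_k^j/j!$, which proves \eqref{eq:claim}.
\end{proof}

\subsubsection*{Proof of the theorem}

We apply the lemma to the two derivatives of $F(s,T)$.

\paragraph{Moving the restart.}
Fix $T\ge1$. The variable $t$ is counted from the laboratory time $s/\eps$, and
the measurement takes place at the fixed laboratory time $s_1/\eps$. At fixed
laboratory time $s/\eps+t$, the derivative $\eps\partial_s$ of the Hamiltonian
is $B=(\eps\partial_s-\partial_t)G$. This vanishes for $t>0$. For $t\le0$ the
sum in $(\eps\partial_s-\partial_t)p$ telescopes, leaving
\begin{equation}\label{eq:source}
B=\eps(1-\chi_T)\dot H-\chi_T'\,p+B_*,\qquad
B_*=\chi_T\,\frac{\eps^{n+1}t^n}{n!}\,\partial_s^{n+1}H .
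\end{equation}

The initial state also depends on $s$. Take $t_0<-T$. Since $\Omega$ is
stationary until $t=-T$, we may compute $F$ by starting from $\Omega_s$ at the
laboratory time corresponding to $t_0$, and we may keep that time fixed as $s$
varies. Thus
\begin{equation}\label{eq:dF0}
\eps\,\partial_sF=\int_{t_0}^0\omega\big(i[U^*BU,\hat O]\big)\,\d t
+2\eps\operatorname{Re}\langle\hat O\Omega|\e^{it_0(H-E)}\dot\Omega\rangle ,
\end{equation}
where $\dot\Omega=-(H-E)^{-1}Q\dot H\Omega$ for a suitable choice of phases. For
$\lambda\ge g$, two integrations by parts show that
$\int_{-\infty}^{t_0}\chi_\ell(t)\e^{it\lambda}\d t\to\e^{it_0\lambda}/(i\lambda)$
as $\ell\to\infty$. Therefore, at fixed $L$,
\[
\e^{it_0(H-E)}\dot\Omega
=-i\lim_{\ell\to\infty}\int_{-\infty}^{t_0}\chi_\ell(t)\,
Q\,\e^{itH}\dot H\e^{-itH}\Omega\,\d t .
\]
For $t\le t_0$ we have $B=\eps\dot H$ and $U=\e^{-itH}$. By \eqref{eq:Im}, the
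last term of \eqref{eq:dF0} just continues the integral to $-\infty$:
\[
\eps\,\partial_sF=\lim_{\ell\to\infty}\R(\chi_\ell B).
\]
We take this limit along $\ell_j=2^jT$. For $\ell\ge2T$ we have $\chi_\ell=1$ on
the support of $\chi_T$, so \eqref{eq:source} gives
\[
\eps\,\partial_sF=\R(B_*)-\R(\chi_T'p)
+\sum_{j\ge0}\R\big(\eps(\chi_{2\ell_j}-\chi_{\ell_j})\dot H\big).
\]
Lemma~\ref{lem}(a) applies to the first term with $\ell=T$ and
$\beta=C\eps^{n+1}T^n$. Lemma~\ref{lem}(b) applies with $\beta=\eps$ to the
second term, where $\ell=T$, and to each summand, where $\ell=\ell_j$. We have
$T+\theta\le2/\eps$ and $\ell_j+\theta\le2\ell_j/\eps$, so the sum converges
geometrically. Integrating over $0\le s\le s_1$, using \eqref{eq:ends}, and
renaming $s_1$ as $s$, we obtain for every $m$
\begin{equation}\label{eq:main}
|\langle\psi(s)|O\psi(s)\rangle-\langle\phi_s^T|O\phi_s^T\rangle|
\le C_m|S|\,\eps^{-d}\big(\eps^nT^{n+1}+T^{-m}\big).
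\end{equation}
For $T=\eps^{-1/(n+d+2)}$ and $m=n(n+d+2)$ the bracket is at most $2\eps^{n-1}$.
This is \eqref{eq:A}.

\paragraph{Shortening the ramp.}
Now let $s=s_1$, so that $\theta=0$. Then $\partial_TF=\R(\partial_TV)$. The
source $\partial_TV=-tT^{-2}\chi'(t/T)p(t)$ is supported in $[-T,-T/2]$, and
$\|\partial_t^k\partial_TV\|_\loc\le C_k\eps T^{-k}$. Lemma~\ref{lem}(a) with
$\ell=1$ gives $|\partial_TF|\le C|S|\eps$ for $T\le1$. Lemma~\ref{lem}(b) with
$\ell=T$ and $m=d+2$ gives $|\partial_TF|\le C|S|\eps T^{-2}$ for $T\ge1$. Since
$\phi_s^T\to\Omega_s$ as $T\to0$, integration in $T$ yields
\begin{equation}\label{eq:close}
|\langle\phi_{n,s}|O\phi_{n,s}\rangle-\langle\Omega_s|O\Omega_s\rangle|
\le C|S|\,\eps .
\end{equation}
Together with \eqref{eq:A} for $n=d+2$, this is \eqref{eq:B}. The proof of
Theorem~\ref{thm} is complete.\hfill$\square$

\subsection*{Linear response theory}

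The main application in \cite{BDF} is Kubo's formula, which calls for an
expansion in powers of $\eps$. Our dressed state depends on $\eps$ through $T$
as well, but Campanato's dyadic argument \cite{Campanato} removes this
dependence. From now on constants may depend on $|S|$.

\begin{corollary}\label{cor}
Let $f(\eps)=\langle\psi(s)|O\psi(s)\rangle$. There are numbers $c_j$,
independent of $\eps$ and bounded uniformly in $s$ and $L$, such that
$|f(\eps)-\sum_{j<k}c_j\eps^j|\le C_k\eps^k$ for every $k\ge1$. Moreover
$c_0=\omega(O)$ and
\begin{equation}\label{eq:Kubo}
c_1=2\operatorname{Im}\langle O\Omega|(H-E)^{-2}Q\dot H\Omega\rangle .
\end{equation}
\end{corollary}

\begin{proof}
Take $n=k+d+2$ and $1/\delta=2(d+2)(k+1)$. For $0<a\le1$ put $T=a^{-\delta}$,
and let $\eps\in[a/4,a]$. Then \eqref{eq:T} holds and $T^{n+1}\le1/a$. Keep only
the terms of $V$ within distance $(v+1)T$ of $S$. By \eqref{eq:main} and the
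argument for \eqref{eq:cut},
\[
f(\eps)=\omega\big(M(0)^*OM(0)\big)+\mathcal O(a^{k+1}),
\]
with $M$ as in \eqref{eq:M}. At fixed $T$, the operator $\tilde V$ is a
polynomial in $\eps$, and $\int\|\tilde V\|\,\d t\le C$ on the complex disc
$|\eps|\le2T^{-d-2}$. The Dyson series therefore extends $\omega(M(0)^*OM(0))$
to an analytic function bounded by $C$ on this disc. Let $q_a$ be its Taylor
polynomial of degree $k$. By Cauchy's estimate,
\[
|f-q_a|\le Ca^{k+1}+C(aT^{d+2})^{k+1}\le Ca^{k+1/2}\quad\text{on }[a/4,a].
\]
Hence $|q_a-q_{a/2}|\le Ca^{k+1/2}$ on $[a/4,a/2]$. All norms on polynomials of
degree at most $k$ are equivalent, so after rescaling we see that the $j$th
coefficient of $q_a-q_{a/2}$ is $\mathcal O(a^{k+1/2-j})$. These bounds are
summable along $a=1,\frac12,\frac14,\dots$, and $q_1$ has bounded coefficients.
Thus $q_a$ converges to a polynomial $\sum_{j\le k}c_j\eps^j$ with bounded
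coefficients, which differs from $f(\eps)$ by at most $C\eps^{k+1/2}$. This
proves the expansion. Asymptotic coefficients are unique, so the $c_j$ do not
depend on $k$.

Finally, $q_a(0)=\omega(O)$. At fixed $L$ and for small $a$ we have
$\tilde V=V$, and the linear coefficient of $q_a$ is
$\int_{-\infty}^0\chi_T(t)\,t\,\omega(i[\e^{itH}\dot H\e^{-itH},O])\,\d t$.
Since $\int_{-\infty}^0\chi_T(t)\,t\,\e^{it\lambda}\d t\to\lambda^{-2}$ as
$T\to\infty$, \eqref{eq:Kubo} follows from \eqref{eq:Im}.
\end{proof}

Summing over the terms of an extensive observable, we find that Kubo's formula
\eqref{eq:Kubo} gives the response per unit volume up to $\mathcal O(\eps^2)$,
uniformly in $L$.

\subsection*{The recursive dressing}

Nothing above depends on this section. Its purpose is to obtain the bound
$C\eps^{n-d-1}$ for the very vectors $\phi'_{n,s}=\e^{-iA}\Omega_s$, with
$A=A^*=\sum_{j\le n}\eps^jA_j$, that appear in \cite{BDF}. Write
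$\tau_t=\e^{itH}(\cdot)\e^{-itH}$. We use none of the estimates of \cite{BDF},
only two features of the definition.
\begin{enumerate}
\item[(1)] Up to scalars, each $A_j$ is formed from $H_s$ by finitely many linear
combinations, commutators, $s$-derivatives and averages
$\int h(t)\tau_{-t}(\cdot)\,\d t$, where $h$ is a fixed, rapidly decreasing
function.
\item[(2)] The $A_j$ are chosen so that $\phi'_{n,0}=\Omega_0$ and so that, up to
a phase, $\phi'_{n,s}$ solves \eqref{eq:S} in all orders below $\eps^n$.
\end{enumerate}
The case $n=1$ is trivial, so let $n\ge2$. By (2) and unitarity, $\psi(s)$ and
$\phi'_{n,s}$ agree up to a phase and an error $\mathcal O(\eps^{n-1})$, with a
constant that may depend on $L$. The Taylor coefficients of
$\omega(\e^{iA}O\e^{-iA})$ in $\eps$ up to order $n-2$ are therefore
$c_0,\dots,c_{n-2}$. If the Taylor remainder is uniform in $s$ and $L$, then
Corollary~\ref{cor} gives
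\begin{equation}\label{eq:orig}
|\langle\psi(s)|O\psi(s)\rangle-\langle\phi'_{n,s}|O\phi'_{n,s}\rangle|
\le C\eps^{n-1}\le C\eps^{n-d-1}.
\end{equation}

It remains to check this uniformity. Taylor's formula for
$\e^{i\lambda A}O\e^{-i\lambda A}$, $0\le\lambda\le1$, reduces it to a uniform
bound on each nested commutator $[A_{j_1},[A_{j_2},\dots,O]]$. We have
$\partial_s\tau_t(B)=\tau_t(\partial_sB)+i\int_0^t[\tau_u(\dot H),\tau_t(B)]\,\d u$.
By (1) and the Jacobi identity, such a commutator is thus a finite sum of
integrals of
\[
N=[\tau_{t_1}(B_1),\dots,[\tau_{t_k}(B_k),O]\dots],
\]
where each $B_i$ is $H_s$ or one of its derivatives. The measures of integration
do not depend on $s$ or $L$, and all their moments are finite. So it suffices to
bound $\|N\|$ by a power of $\ell=1+\max_i|t_i|$.

This is a standard multi-commutator bound \cite{BP}, which we prove for
completeness. As in \cite{BHV}, average $\tau_{t_i}(b_x)$ over conjugation by
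all unitaries acting outside the ball of radius $\rho$ around $x$. By
\eqref{eq:LR}, this changes it by at most $C\e^{v\ell-\rho}$. Taking differences
in $\rho=0,1,2,\dots$ writes $\tau_{t_i}(b_x)$ as a sum of pieces supported in
these balls, with norms at most $C\min(1,\e^{v\ell-\rho})$. For an operator
supported in $Z$, at most $C|Z|(1+\rho)^d$ pieces of radius $\rho$ fail to
commute with it, and each of these commutators is supported on at most
$C|Z|(1+\rho)^d$ sites. Iterating $k$ times,
\[
\|N\|\le C\Big(\sum_{\rho\ge0}(1+\rho)^{kd}\min(1,\e^{v\ell-\rho})\Big)^k
\le C\ell^{k(kd+1)} .
\]
This proves \eqref{eq:orig}.

\subsection*{Conclusion}

The adiabatic theorem for gapped spin systems follows from a single estimate: a
weakly and slowly driven ground state has almost no response to a slow source.
Applied to the starting time of a short ramp, the estimate shows that the true
evolution follows the dressed state. Applied to the duration of the ramp, it
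shows that the dressed state is close to the ground state. We have kept to the
hypotheses of \cite{BDF}, namely finite range and a simple ground state. The
more general settings of \cite{BDF2,MT,Teufel,HT,BTW} are not treated here.

\begin{thebibliography}{99}
\small
\bibitem{BF} M.~Born and V.~Fock, Z. Phys. \textbf{51}, 165 (1928).
\bibitem{Kato} T.~Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{Nenciu} G.~Nenciu, Commun. Math. Phys. \textbf{152}, 479 (1993).
\bibitem{BDF} S.~Bachmann, W.~De~Roeck and M.~Fraas, Phys. Rev. Lett.
\textbf{119}, 060201 (2017); arXiv:1612.01505.
\bibitem{BDF2} S.~Bachmann, W.~De~Roeck and M.~Fraas, Commun. Math. Phys.
\textbf{361}, 997 (2018); arXiv:1705.02838.
\bibitem{HW} M.~B.~Hastings and X.-G.~Wen, Phys. Rev. B \textbf{72}, 045141 (2005).
\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims,
Commun. Math. Phys. \textbf{309}, 835 (2012).
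\bibitem{MT} D.~Monaco and S.~Teufel, Rev. Math. Phys. \textbf{31}, 1950009
(2019); arXiv:1707.01852.
\bibitem{Teufel} S.~Teufel, Commun. Math. Phys. \textbf{373}, 621 (2020).
\bibitem{HT} J.~Henheik and S.~Teufel, J. Math. Phys. \textbf{63}, 011901 (2022);
Forum Math. Sigma \textbf{10}, e4 (2022).
\bibitem{BTW} L.~Becker, S.~Teufel and M.~Wesle, \emph{The generalized adiabatic
theorem for extended lattice systems}, arXiv:2510.20914.
\bibitem{HLW} J.~Henheik, M.~Lemm and T.~Wessel, \emph{Response theory at low
temperature for weakly interacting quantum spin systems}, arXiv:2610.25249.
\bibitem{GLMP} R.~L.~Greenblatt, M.~Lange, G.~Marcelli and M.~Porta,
Commun. Math. Phys. \textbf{405}, 75 (2024); arXiv:2211.16836.
\bibitem{VD} \'A.~Vi\'udez and D.~G.~Dritschel, J. Fluid Mech. \textbf{521}, 343
(2004).
\bibitem{GMO} G.~A.~Gottwald, H.~Mohamad and M.~Oliver, \emph{Optimal balance via
adiabatic invariance of approximate slow manifolds}, arXiv:1708.08206.
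\bibitem{LR} E.~H.~Lieb and D.~W.~Robinson, Commun. Math. Phys. \textbf{28}, 251
(1972).
\bibitem{NSY} B.~Nachtergaele, R.~Sims and A.~Young, J. Math. Phys. \textbf{60},
061101 (2019); arXiv:1810.02428.
\bibitem{Campanato} S.~Campanato, Ann. Scuola Norm. Sup. Pisa \textbf{18}, 137
(1964).
\bibitem{BP} J.-B.~Bru and W.~de~Siqueira~Pedra, \emph{Lieb--Robinson Bounds for
Multi-Commutators and Applications to Response Theory} (Springer, 2017).
\bibitem{BHV} S.~Bravyi, M.~B.~Hastings and F.~Verstraete, Phys. Rev. Lett.
\textbf{97}, 050401 (2006).
\end{thebibliography}

\end{document}
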